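# Entanglement of Two Species of Ultracold Atoms in a Ring Beyond the Two-Mode Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species of bosons in a ring, with $N$ atoms each and equal interaction strengths, are known to have a maximally entangled ground state with entropy $\ln(N+1)$ when each is restricted to two circulating modes. We show that entanglement of this size does not depend on that restriction. For every singlet of the symmetry that mixes the species, with any number of modes, we bound the entanglement entropy from below in terms of the one-body occupations. For even $N$ the bound is exact in the two-mode case. Under the untruncated Hamiltonian, with a lattice and rotation, the entropy then stays above $\ln N-O(1)$ at all times if the interaction energy per atom is bounded, and above $\frac12\ln N-O(1)$ at any fixed repulsive coupling. For unequal particle numbers and finitely many modes we bound the largest Schmidt weight, again sharply for two modes. Finally, with no restriction on modes, energy or coupling, the entropy is shown to diverge at least as $\sqrt{\ln N}$.

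## I. Introduction

A condensate in a closed loop carries quantized circulation that can persist for long times [1]. With two species in the same loop, collisions correlate their circulations, and the ring becomes a source of entanglement in the motion of many atoms. Its usefulness depends on whether that entanglement survives when collisions, a lattice or rotation populate many modes.

Opatrný and Das [2] retained two counter-propagating modes per species and solved the resulting collective spin model for equal interaction strengths. With equal particle numbers the ground state is maximally entangled. Brattley, Opatrný and Das [3] completed the classification of the eigenstates and mapped their entropies. The same state occurs in other few-mode models of Bose mixtures [4,5]. The truncation is controlled only while the interaction energy per atom is small compared with the mode spacing. At fixed coupling it therefore fails as the atom number, and with it the predicted entanglement, grows.

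Less is known with many modes. Intercomponent entanglement has been computed for ground states in an effective field theory [6]. Variance criteria [7] show that a singlet of the two species is entangled, but not by how much. Reuvers [8] bounded the entanglement enforced by permutation symmetry across a cut that separates a single particle. Recent work on Gaussianity tests [9] gives mode-independent control of product states that are nearly invariant under mixing. We know of no earlier bound on the entanglement between the species that grows with $N$ and holds for arbitrarily many modes. Such bounds are derived here, in the same equal-coupling regime as the exact solution of Ref. [2].

Section II presents the model and its symmetry, and Sec. III states the three bounds. The main one is proved in Sec. IV and applied to the ring in Sec. V. Section VI treats unequal particle numbers in finitely many modes, and Sec. VII removes all restrictions on modes and energy. Estimates and open questions follow in Sec. VIII.

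## II. Physical Model

We consider $N_1\le N_2$ atoms of equal mass $M_a$ on a ring of radius $R$, with equal intra- and inter-species couplings and the same bounded potential $U$ for both species. In the frame rotating with the lattice, and with $\hbar^2/2M_aR^2$ as the energy unit,

$$
H=\sum_{j}\left[(-i\partial_{\theta_j}-\Omega)^2+U(\theta_j)\right]+2\pi\chi\sum_{j<l}\delta(\theta_j-\theta_l). \tag{1}
$$

This is the field Hamiltonian of Ref. [2] before any mode is discarded.

Let $a_i$ and $b_i$ annihilate atoms of species 1 and 2 in the orbital $i$ of an orthonormal basis. The operator $T=\sum_i b_i^\dagger a_i$ changes the species of an atom, and

$$
\begin{gathered}
{}[T,T^\dagger]=\hat N_2-\hat N_1,\qquad [T,a_i]=[T,b_i^\dagger]=0,\\
[T,b_i]=-a_i,\qquad [T^\dagger,a_i]=-b_i .
\end{gathered}\tag{2}
$$

Thus $T$ and $T^\dagger$ generate an SU(2) algebra, whose total spin $J$ we call the *species spin*. It is conserved by $H$, even if $U$, $\Omega$ and $\chi$ depend on time.

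Within the modes $e^{\pm iq\theta}$ the interaction reduces, up to a constant, to $\chi H_Q$, where $H_Q$ is the quadratic collective spin Hamiltonian of Ref. [2]. Its ground states can be written as

$$
|\psi_\pm\rangle\propto\big(a_q^\dagger b_{-q}^\dagger-a_{-q}^\dagger b_q^\dagger\big)^{N_1}\big(b_{\pm q}^\dagger\big)^{N_2-N_1}|0\rangle . \tag{3}
$$

They are annihilated by $T$, so they have the lowest possible species spin, $J=(N_2-N_1)/2$. For $N_1=N_2=N$ they coincide in a state $\psi_0$ with $T\psi_0=T^\dagger\psi_0=0$. We call any state with this property a *singlet*. The full dynamics takes $\psi_0$ out of the two modes, but never out of the singlets.

## III. States and Entanglement Entropy

For a pure state, let $S$ be the von Neumann entropy of either species. Let $\Lambda$ be the largest eigenvalue of the reduced density matrix, so that $S\ge-\ln\Lambda$.

In a singlet both species have the same one-body density matrix. We use its eigenvectors as orbitals,

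$$
\langle a_j^\dagger a_i\rangle=\langle b_j^\dagger b_i\rangle=Np_i\delta_{ij},\qquad S_\gamma=-\sum_ip_i\ln p_i .
$$

Any $n$ atoms in one orbital have species spin $n/2$, which the other $2N-n$ atoms can cancel only if $n\le N$. Hence $p_i\le\frac12$.

**Result 1.** *Every pure singlet, with any number of modes, satisfies*

$$
S\ \ge\ \sum_ip_i\ln\!\Big(1+\frac{Np_i}{1-p_i}\Big)-\delta_N\ \ge\ \ln N-S_\gamma , \tag{4}
$$

*where $\delta_N=0$ for even $N$ and $\delta_N=2/(N+1)^2$ for odd $N$.*

For $p_1=p_2=\frac12$ the sum equals $\ln(N+1)$, the entropy of $\psi_0$. Since $S_\gamma$ is concave, $\ln N-S_\gamma$ also bounds the entanglement of formation of any mixture of singlets.

**Result 2.** *With $d\ge2$ modes, every state of species spin $(N_2-N_1)/2$ satisfies*

$$
\Lambda\le1-\frac{N_1}{B+1},\qquad B=\max\Big\{N_2,\Big\lceil\frac{N_1+N_2+d-2}{2}\Big\rceil\Big\}. \tag{5}
$$

**Result 3.** *With any number of modes and $N=(N_1+N_2)/2$, every state of species spin $J$ satisfies*

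$$
S\ge-\ln\Lambda\ge\tfrac16\sqrt{\ln N}-\ln(2J+1)-4 . \tag{6}
$$

It suffices to prove these for finitely many modes. Projecting each species onto the first $d$ orbitals is a local operation that preserves $J$ and succeeds with probability tending to one as $d\to\infty$. Local measurements do not increase $S$ on average, and $\Lambda$ and each $p_i$ converge. Fatou's lemma then carries the first inequality of Eq. (4) to the limit.

## IV. Analytical Bound on the Entropy

We prove Result 1 by adding the atoms of species 1 one at a time. The method strengthens Petz's variational proof of strong subadditivity [10] by using the singlet condition.

### A. Entropy increments

Let $\rho_k$ be the reduced state of $k$ atoms of species 1 together with all of species 2,

$$
\rho_k=\frac{k!}{N!}\sum_I a_I|\psi\rangle\langle\psi|a_I^\dagger . \tag{7}
$$

Here $I$ runs over sequences of $N-k$ orbitals, and $a_I$ is the corresponding product. Let $\sigma_k$ be the marginal of $\rho_k$ on species 1 and $s_k$ its entropy, so that $s_0=0$ and $s_N=S$. We have $\sum_ia_i\rho_ka_i^\dagger=k\rho_{k-1}$, and likewise for $\sigma_k$.

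Fix $k\ge1$ and $m=N+1-k$, with $k\le m$. Because $\psi$ is pure, $\rho_k$ has entropy $s_{m-1}$ and $\rho_{k-1}$ has entropy $s_m$.

Let $|\beta\rangle$ be the eigenvectors of $\sigma_k$ with eigenvalues $\lambda_\beta>0$, and $|\alpha\rangle$ those of $\sigma_{k-1}$ with eigenvalues $\lambda'_\alpha$. For each orbital with $p_i>0$, define a probability measure $\mu_i$ by placing the weight

$$
\frac{\lambda_\beta|\langle\alpha|a_i|\beta\rangle|^2}{kp_i}\quad\text{at}\quad x_{\alpha\beta}=\frac{\lambda'_\alpha}{\lambda_\beta}.
$$

Only $x>0$ occurs, since $a_i\sigma_ka_i^\dagger\le k\sigma_{k-1}$. Define $\nu_i$ in the same way from $\rho_k$ and $\rho_{k-1}$. Summing over orbitals gives $\sum_ip_i\int\ln x\,d\mu_i=s_k-s_{k-1}$ and $\sum_ip_i\int\ln x\,d\nu_i=s_{m-1}-s_m$. Therefore

$$
(s_k-s_{k-1})+(s_m-s_{m-1})=\sum_ip_iI_i,\qquad I_i=\int\ln x\,(d\mu_i-d\nu_i). \tag{8}
$$

We now fix an orbital, drop its index, and set $y=1/p-1\ge1$. The bosonic commutator bounds the mean of $\mu$:

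$$
\int x\,d\mu\le\frac{\mathrm{Tr}(\sigma_{k-1}aa^\dagger)}{kp}=\frac{k+y}{k}. \tag{9}
$$

### B. Consequences of the singlet condition

Equation (2) gives $T\rho_k=0$. Commuting $T^\dagger$ through the $m$ annihilators in $\rho_{k-1}$ and using $T^\dagger\psi=0$ gives

$$
T^\dagger\rho_{k-1}=-c\sum_lb_l\rho_ka_l^\dagger,\qquad c=\frac mk. \tag{10}
$$

Let $X$ be any operator that acts on species 1 alone and takes $k$ atoms to $k-1$. By Eq. (10),

$$
\mathrm{Tr}(Xb^\dagger T^\dagger\rho_{k-1})=-c\sum_l\mathrm{Tr}(\rho_ka_l^\dagger Xb^\dagger b_l)=c\,\mathrm{Tr}(\sigma_ka^\dagger X).
$$

In the last step we moved $b_l$ to the left of $b^\dagger$ and used $\rho_kT^\dagger=0$.

Now introduce $v=bT$, for which $v^\dagger=b^\dagger T^\dagger+a^\dagger$. It has three properties:

$$
\begin{aligned}
v\rho_k&=0,\\
\mathrm{Tr}(\rho_{k-1}Xv^\dagger)&=c\,\mathrm{Tr}(\sigma_ka^\dagger X)+\mathrm{Tr}(\sigma_{k-1}Xa^\dagger),\\
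\mathrm{Tr}(\rho_{k-1}vv^\dagger)&=(m+1)(Np+1).
\end{aligned}\tag{11}
$$

The last holds because $T$ annihilates $b^\dagger\rho_{k-1}$, on which $[T,T^\dagger]=m+1$.

### C. Variational estimate

For any $t>0$ and any operator $Z$ that removes one atom of species 1,

$$
kp\int\frac{d\nu}{t+x}\ge2\,\mathrm{Re}\,\mathrm{Tr}(\rho_ka^\dagger Z)-t\,\mathrm{Tr}(\rho_kZ^\dagger Z)-\mathrm{Tr}(\rho_{k-1}ZZ^\dagger). \tag{12}
$$

This follows by completing the square in each matrix element of $Z$, in the eigenbases of $\rho_{k-1}$ and $\rho_k$.

Take $r>0$ and $0<\tau\le1$, and choose

$$
t=\tau r,\qquad Z=\frac X\tau-zv,\qquad\langle\alpha|X|\beta\rangle=\frac{\langle\alpha|a|\beta\rangle}{r+x_{\alpha\beta}},
$$

with $X=0$ on the kernel of $\sigma_k$. By Eq. (11), $v$ enters only the last term of Eq. (12), and

$$
\mathrm{Tr}(\rho_{k-1}Xv^\dagger)=kp\,h(r),\qquad h(r)=\int\frac{c+x}{r+x}\,d\mu .
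$$

Optimizing over $z$ adds $(kp)^2h^2/[\tau^2(m+1)(Np+1)]$ to the right side of Eq. (12). The terms containing only $X$ are integrals against $\mu$. After multiplication by $\tau/kp$ we obtain

$$
\int\frac{d\nu}{r+x/\tau}-\int\frac{d\mu}{r+x}\ge\frac1\tau\left[\eta\,h(r)^2-(1-\tau)\int\frac{x\,d\mu}{(r+x)^2}\right],
$$

where

$$
\eta=\frac{kp}{(m+1)(Np+1)}=\frac{k}{(m+1)(k+m+y)} .
$$

Integration over $0<r<\infty$ turns the left side into $I+\ln\tau$. The right side becomes $[G-(1-\tau)]/\tau$, with $G=\eta\int_0^\infty h^2\,dr$. Setting $\tau=1-g$, we conclude that

$$
I\ge-\ln(1-g)\qquad\text{whenever } 0\le g<1 \text{ and } g\le G. \tag{13}
$$

### D. Evaluation

For any $D>0$, the Cauchy–Schwarz inequality and $\ln(x/D)/(x-D)\ge2/(x+D)$ give

$$
\int_0^\infty h^2dr\ge D\left(\int_0^\infty\frac{h\,dr}{r+D}\right)^2\ge4D\left(\int\frac{c+x}{D+x}\,d\mu\right)^2. \tag{14}
$$

Put $u=k+y$ and $w=m+y$. For $k<m$ we claim that

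$$
G\ge g_0=1-\frac{(u-1)(w-1)}{uw}. \tag{15}
$$

*Case $u\le m$.* Choose $D=u/k\le c$. The function $(c+x)/(D+x)$ is then convex and nonincreasing. Jensen's inequality and Eq. (9) give

$$
G\ge\eta\,\frac{(c+D)^2}{D}=1-\frac{(u-1)\,m}{u\,(m+1)} .
$$

This is at least $g_0$, because $w\ge m+1$.

*Case $u>m$.* Choose $D=c$. Then

$$
G\ge4c\eta=\frac{4m}{(m+1)(m+u)}\ge\frac2{u+1}, \tag{16}
$$

where the last step is equivalent to $(m-1)(u-m)\ge0$. For $k<m$ we have $w\ge u+1$, so $g_0\le2/(u+1)$. This proves Eq. (15).

Equations (8), (13) and (15) now yield, for $k<m$,

$$
(s_k-s_{k-1})+(s_m-s_{m-1})\ge\sum_ip_i\left[\ln\frac{k+y_i}{k+y_i-1}+\ln\frac{m+y_i}{m+y_i-1}\right].
$$

For even $N$ we sum over $k=1,\dots,N/2$. Both sides telescope, giving $S\ge\sum_ip_i\ln(1+N/y_i)$. This is the first inequality in Eq. (4).

For odd $N$ we must add half of Eq. (8) at $k=m$. There Eq. (16) still applies and gives

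$$
\tfrac12I\ge\tfrac12\ln\frac{u+1}{u-1}=\ln\frac u{u-1}-\tfrac12\ln\frac{u^2}{u^2-1}.
$$

Since $u\ge(N+3)/2$, the last logarithm costs at most $\delta_N$.

Finally, the sum in Eq. (4) exceeds $\ln N-S_\gamma=\sum_ip_i\ln(Np_i)$ by

$$
\sum_ip_i\ln\Big(\frac1{Np_i}+\frac1{1-p_i}\Big)\ge\ln\Big(1+\frac2{\sqrt N}\Big)\ge\delta_N .
$$

This completes the proof of Result 1.

## V. Entanglement in the Ring

Let $\chi\ge0$, and consider any singlet with energy $E$ per atom under Eq. (1). Since the interaction is nonnegative, the one-atom angular momentum distribution has variance at most $\mathcal E=E-\min U$. A distribution on the integers with this variance has entropy at most $\frac12\ln[2\pi e(\mathcal E+\frac1{12})]$ [11], and that entropy is at least $S_\gamma$. Result 1 therefore gives

$$
S\ge\ln N-\tfrac12\ln\!\left[2\pi e\left(\mathcal E+\tfrac1{12}\right)\right]. \tag{17}
$$

This holds for every singlet eigenstate of the untruncated Hamiltonian. When $U$, $\Omega$ and $\chi$ are constant, energy conservation makes it hold at all times for any initial singlet.

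Take the initial state $\psi_0$. Its density is uniform, and within the modes $\pm q$ the interaction equals $\chi[2N(N-1)+H_Q]$, with $H_Q\psi_0=0$. Writing $\bar U$ for the average of $U$, we find

$$
\mathcal E=q^2+\Omega^2+\bar U-\min U+\chi(N-1). \tag{18}
$$

Three limiting cases illustrate these bounds.

*Weak depletion.* If two orbitals have $p_1=p_2=(1-\epsilon)/2$ and $N$ is even, Eq. (4) gives $S\ge(1-\epsilon)\ln[1+N(1-\epsilon)/(1+\epsilon)]$. This holds however the other atoms are distributed, and it reduces to the two-mode value as $\epsilon\to0$.

*Mean-field limit.* If $\chi N$ is bounded, then $S\ge\ln N-O(1)$ uniformly in time. The interaction and the lattice may both greatly exceed the mode spacing. The coefficient of $\ln N$ is optimal, since $S=\ln(N+1)$ initially.

*Fixed coupling.* If $\chi>0$ is fixed as $N$ grows, then $S\ge\frac12\ln N-O(1)$ uniformly in time.

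## VI. Unequal Particle Numbers

Let $P$ project onto the lowest species spin, which is the kernel of $T$. For a state in this subspace, $\Lambda$ is at most the largest value of $\langle P\rangle$ in a product state [8]. We prove Result 2 by bounding this value with a partial transposition, in the manner of Ref. [12].

Write $n^{\underline k}=n(n-1)\cdots(n-k+1)$ and define

$$
W=\sum_{k=0}^{N_1}\frac{(-1)^kO_k}{k!\,B^{\underline k}},\qquad O_k=\sum_{I,I'}a_I^\dagger b_{I'}^\dagger b_Ia_{I'},
$$

where $I$ and $I'$ run over sequences of $k$ orbitals.

First, $W\ge0$. To see this, add $B-N_2$ atoms of species 2 in an extra orbital, which leaves $\langle O_k\rangle$ unchanged. Let $F_j$ exchange the coordinates of the $j$th atoms of the two species. Then $\langle O_k\rangle=N_1^{\underline k}B^{\underline k}\langle F_1\cdots F_k\rangle$, so that

$$
\langle W\rangle=\Big\langle\prod_{j=1}^{N_1}(1-F_j)\Big\rangle\ge0 .
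$$

Second, if $T\psi=0$, Eq. (2) gives $O_k\psi=\sum_Ia_I^\dagger T^kb_I\psi=(-1)^kk!\,N_1^{\underline k}\psi$. Hence $\psi$ is an eigenvector of $W$ with eigenvalue $\sum_kN_1^{\underline k}/B^{\underline k}=(B+1)/(B+1-N_1)$. Together with $W\ge0$, this implies

$$
P\le\Big(1-\frac{N_1}{B+1}\Big)W. \tag{19}
$$

Third, in a product state $\varphi\otimes\varphi'$ we have $\langle O_k\rangle=\|K^k(\varphi\otimes\bar\varphi')\|^2$. Here $K=\sum_ia_ib_i$, and the bar denotes complex conjugation. Since $[K,K^\dagger]=\hat N_1+\hat N_2+d$, the state space is the orthogonal sum of the subspaces $K^{\dagger j}\ker K$ with $0\le j\le N_1$. On the $j$th subspace,

$$
K^{\dagger k}K^k=j^{\underline k}\,(N_1+N_2+d-j-1)^{\underline k}.
$$

Thus $\langle W\rangle$ is an average over $j$ of the Chu–Vandermonde sums

$$
\sum_k(-1)^k\binom jk\frac{(N_1+N_2+d-j-1)^{\underline k}}{B^{\underline k}}=(-1)^j\frac{B'^{\,\underline j}}{B^{\underline j}},
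$$

where $B'=N_1+N_2+d-2-B$. Our choice of $B$ ensures $N_1\le B'\le B$, so $\langle W\rangle\le1$. Equation (19) then gives Eq. (5).

For $d\le N_2-N_1+2$ the bound is $(N_2-N_1+1)/(N_2+1)$. The states (3) attain it, since their Schmidt weights are proportional to $\binom{N_2-N_1+k}{k}$ for $0\le k\le N_1$. For $N_1=N_2=N$ and even $d$, the bound gives $S\ge\ln(1+2N/d)$.

Some dependence of $\Lambda$ on $d$ is unavoidable. For $N=2$, consider the singlet

$$
\Big[\sum_ia_i^{\dagger2}\sum_lb_l^{\dagger2}-\Big(\sum_ia_i^\dagger b_i^\dagger\Big)^2\Big]|0\rangle .
$$

Its unnormalized Schmidt amplitudes are $d-1$ once and $1$ with multiplicity $(d-1)(d+2)/2$. Hence $\Lambda=2(d-1)/3d$, which exceeds the two-mode value $1/3$ for $d>2$ and attains Eq. (5) at $d=4$.

## VII. Unrestricted Modes and Energies

Results 1 and 2 weaken when the atoms spread over $N$ or more modes, as they may under prolonged driving. Result 3 covers this regime. Its proof compares three copies of an optimal product state. Overlapping two-copy projectors were used in Ref. [9] to study acceptance probabilities near one, whereas we must show that a probability tends to zero.

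### A. Three copies

Take three species with $N$ atoms each. Let $J_{\alpha\beta}$ be the species spin of a pair, and let $\Pi_L^{\alpha\beta}$ project onto $J_{\alpha\beta}\le L$.

Decompose the states into blocks according to the irreducible representations of the group U(3) that mixes the species. For a Young diagram with third row $\ell_3$, put $n=N-\ell_3$. Deleting its full columns changes no pair spin, and leaves a two-row diagram with $n$ atoms per species. By Howe duality [13], the block is then the multiplicity space of one total spin $j$ in the coupling of three spins $n/2$, and the $J_{\alpha\beta}$ are the intermediate spins. In particular, $J_{\alpha\beta}\le n$.

The overlap of the states with $J_{12}=J$ and $J_{13}=J'$ has modulus [14]

$$
\sqrt{(2J+1)(2J'+1)}\,\left|\begin{Bmatrix}n/2&n/2&J\\ n/2&j&J'\end{Bmatrix}\right| .
$$

After a permutation of columns, $n+1$ times this $6j$ symbol is an entry of a unitary recoupling matrix. The symbol is therefore at most $1/(n+1)$ in modulus. Summing the squared overlaps gives, on each block and for any two distinct pairs,

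$$
\|\Pi_L^{12}\Pi_{L'}^{13}\|\le\frac{(L+1)(L'+1)}{n+1}. \tag{20}
$$

### B. A ceiling for small spin

For an $N$-atom state $\varphi$, write $\varphi\varphi=\varphi\otimes\varphi$ and $f(L)=\langle\varphi\varphi|\Pi_L|\varphi\varphi\rangle$. We show that every $\varphi$ satisfies

$$
f(L)\le\frac12+\frac{(L+1)^2}{\sqrt N}. \tag{21}
$$

Choose $\varphi$ to maximize $f(L)$. Stationarity and exchange symmetry give $\Pi_L\varphi\varphi=f(L)\varphi\varphi+\omega$, with $\omega$ orthogonal to $\varphi$ in each factor. In the state $\Xi=\varphi\varphi\varphi$ it follows that

$$
\langle\Pi_L^{12}Y\rangle=f(L)\langle Y\rangle \tag{22}
$$

for any $Y$ acting only on the pair 13, or only on the pair 23.

The mean squared spin of a pair is

$$
V=\langle T^\dagger T\rangle=N+\sum_{i,l}|\langle\varphi|a_i^\dagger a_l|\varphi\rangle|^2\ge N .
$$

The sum $C$ of the three squared pair spins is the quadratic Casimir operator of U(3), up to constants. It is thus a number on each block, at most $3n(n+1)$. We have $\langle C\rangle=3V$, and Eq. (22) gives $\langle C\,\Pi_L^{12}\rangle\ge2f(L)V$.

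The norm of a sum of three projectors is at most one plus twice the largest norm of a pairwise product. Using Eq. (20) and $C/(n+1)\le\sqrt{3C}$, we obtain

$$
6f(L)V\le\big\langle C(\Pi_L^{12}+\Pi_L^{13}+\Pi_L^{23})\big\rangle\le3V+6(L+1)^2\sqrt V .
$$

This proves Eq. (21).

### C. Growth from the singlet

Let $\Lambda_N$ be the largest singlet probability of a product state. Equivalently, it is the largest $\Lambda$ among singlets. Suppose first that $N$ is even. Singlets are then symmetric under exchange of the species, so by the Takagi decomposition the maximum is attained at a state $\varphi\varphi$. We fix this $\varphi$, for which $f(0)=\Lambda_N$, and write $P=\Pi_0$.

Let $\mathcal R$ be the operator on one copy obtained by averaging $P$ over $\varphi$ in the other. Stationarity gives $\mathcal R\varphi=\Lambda_N\varphi$. For a unit vector $\xi\perp\varphi$, vary $\varphi\to\varphi+\epsilon e^{i\alpha}\xi$ and average over $\alpha$. Since $P(\xi\varphi)=P(\varphi\xi)$, maximality at order $\epsilon^2$ requires $4\langle\xi|\mathcal R|\xi\rangle\le2\Lambda_N$. Hence

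$$
\mathcal R\le\tfrac12\Lambda_N(1+Q),\qquad Q=|\varphi\rangle\langle\varphi| .
$$

The vector $\zeta=\Pi_L\varphi\varphi$ is exchange symmetric, and $Q\otimes1+1\otimes Q\le1+Q\otimes Q$. So $\langle\zeta|Q\otimes1|\zeta\rangle\le\frac12[f(L)+f(L)^2]$. Whenever $f(L)\le\frac23$, this gives

$$
\|P^{12}\Pi_L^{13}\Xi\|^2=\langle\zeta|\mathcal R\otimes1|\zeta\rangle\le\tfrac14\Lambda_Nf(L)[3+f(L)]\le\tfrac{11}{12}\Lambda_Nf(L). \tag{23}
$$

Now take $M\ge L$ with $f(M)\le\frac23$. Let $\Gamma$ project onto the blocks with $n\le M$. It commutes with all the pair projectors, and $\Gamma\Pi_M^{13}=\Gamma$. Equation (22), applied to $P$, gives

$$
\Lambda_Nf(L)=\langle\Gamma P^{12}\Pi_M^{13}\Xi|P^{12}\Pi_L^{13}\Xi\rangle+\langle\Pi_L^{13}(1-\Gamma)P^{12}\Xi|\Pi_L^{13}\Xi\rangle .
$$

We bound the first term by Eq. (23) and the second by Eq. (20). Dividing by $\Lambda_N\sqrt{f(L)}$ leaves

$$
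\sqrt{f(L)}\le\frac{11}{12}\sqrt{f(M)}+\frac{L+1}{(M+2)\sqrt{\Lambda_N}}. \tag{24}
$$

Choose $M+1=\kappa(L+1)$, with $\kappa=\lceil100/\Lambda_N\rceil$. Since $f(L)\ge\Lambda_N$, the last term is at most $\sqrt{f(L)}/100$. Therefore

$$
f(M)\ge1.08^2f(L)\ge e^{2/13}f(L).
$$

For $N\ge36$, Eq. (21) guarantees $f(M)\le\frac23$ as long as $(M+1)^2\le\sqrt N/6$. Starting from $L=0$, we can thus take $n_*=\lfloor\ln(N/36)/(4\ln\kappa)\rfloor$ such steps. With $A=-\ln\Lambda_N$, it follows that

$$
A\ge\ln\tfrac32+\tfrac2{13}n_*\ge\frac{\ln(N/36)}{26\ln\kappa},\qquad\ln\kappa\le A+4.62 .
$$

Solving the quadratic inequality gives

$$
-\ln\Lambda_N\ge\sqrt{(\ln N)/26}-2.7, \tag{25}
$$

which is trivially true for $N<36$ as well.

### D. Other particle numbers and spins

For odd $N$, add one atom of each species in two different unused orbitals. The added pair is a singlet with probability $\frac12$, so $\Lambda_N\le2\Lambda_{N+1}$.

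For general $N_1$, $N_2$ and $J$, add $2J$ atoms in one unused orbital, divided between the species so that each has $N+J$ atoms. The added atoms have species spin $J$, and couple to a spin-$J$ state to form a singlet with probability $1/(2J+1)$. Both additions preserve product states. Hence any state of spin $J$ has $\Lambda\le(2J+1)\Lambda_{N+J}$. Together with Eq. (25), these two reductions prove Result 3.

## VIII. Conclusions and Outlook

The two-mode approximation is already strained at modest atom numbers. For $^{87}$Rb with $R=10\ \mu$m, the energy unit corresponds to $3.65\ \mathrm s^{-1}$. The coupling of about $0.2\ \mathrm s^{-1}$ estimated in Ref. [2] then gives $\chi(N-1)\approx2.7$ for $N=50$, larger than the unit spacing between the lowest modes. Nevertheless, for $q=1$ with no lattice or rotation, Eqs. (17) and (18) guarantee $S\ge1.8$ at all times, compared with the initial value $3.9$.

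The entanglement found in the collective spin model is thus protected by the symmetry between the species. Results 1 to 3 use nothing else, so they apply to any trap geometry and any interaction that treats the species alike. Result 3 also holds under arbitrary time-dependent driving of this kind, although its constants make it an asymptotic statement.

Unequal couplings or species-selective potentials break the symmetry, and we have not controlled the resulting dynamics. Results 2 and 3 do tolerate an imperfect state. Suppose a pure state has weight $F$ in the relevant spin sector, and let $\Lambda_*$ be the corresponding upper bound on $\Lambda$. The entropy $S$ equals the relative entropy of the state to a separable one [15], whose weight in that sector is at most $\Lambda_*$. Monotonicity of the relative entropy then gives $S\ge F\ln(1/\Lambda_*)-\ln2$.

We have not shown that every singlet satisfies $S\ge\ln(N+1)$. We know of no counterexample, and Result 1 proves it up to an additive constant whenever $S_\gamma$ is bounded. Closing the gap between $\sqrt{\ln N}$ and $\ln N$ for states spread over very many modes remains open.

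## References

[1] A. Ramanathan *et al.*, Phys. Rev. Lett. **106**, 130401 (2011).

[2] T. Opatrný and K. K. Das, *Entangled collective spin states of two species ultracold atoms in a ring*, arXiv:2303.08353.

[3] A. Brattley, T. Opatrný, and K. K. Das, *Spin orbit and hyperfine simulations with two-species ultracold atoms in a ring*, arXiv:2406.02130.

[4] Y. Shi and Q. Niu, Phys. Rev. Lett. **96**, 140401 (2006).

[5] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **89**, 170403 (2002); S. Ashhab and A. J. Leggett, Phys. Rev. A **68**, 063612 (2003).

[6] T. Yoshino, S. Furukawa, and M. Ueda, *Intercomponent entanglement entropy and spectrum in binary Bose-Einstein condensates*, arXiv:2009.02949.

[7] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006); B. Dalton, J. Goold, B. Garraway, and M. Reid, arXiv:1506.06892.

[8] R. Reuvers, *Lower bound on entanglement in subspaces defined by Young diagrams*, arXiv:1805.00364; see also arXiv:2609.33498.

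[9] M. Yaghubi Rad *et al.*, *Testing quantum Gaussianity with constant sample complexity*, arXiv:2609.40270.

[10] D. Petz, Rep. Math. Phys. **23**, 57 (1986); M. A. Nielsen and D. Petz, Quantum Inf. Comput. **5**, 507 (2005).

[11] T. M. Cover and J. A. Thomas, *Elements of Information Theory* (Wiley, 1991).

[12] E. M. Rains, IEEE Trans. Inf. Theory **47**, 2921 (2001).

[13] R. Howe, Trans. Am. Math. Soc. **313**, 539 (1989).

[14] A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton University Press, 1957), Chap. 6.

[15] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998).
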